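\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title[Identifying a Clifford unitary]{The query complexity of
identifying a Clifford unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of queries needed to identify an $n$-qubit
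Clifford unitary with error probability at most $\delta\le 1/2$ is
$2n+\min\{2\sqrt n,(6\log_2(1/\delta))^{1/3}\}$, up to an absolute
additive constant. In particular, identification without error takes
$2n+2\sqrt n+O(1)$ queries.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=(\bbC^2)^{\otimes n}$ be the state space of $n\ge1$ qubits and
let $\calP$ be the Pauli group, of order $4^{n+1}$. A unitary operator
on $V$ which normalizes $\calP$ is called a Clifford unitary. Modulo
scalars these operators form a finite group $\calC_n$, which is an
extension
\[
1\rightarrow E_n\rightarrow\calC_n\rightarrow G_n\rightarrow 1
\]
where $E_n=\bbF_2^{2n}$ and $G_n=\Sp_{2n}(\bbF_2)$. Suppose that a
black box applies an unknown element $U$ of $\calC_n$. For
$0\le\delta\le1/2$, let $Q(n,\delta)$ be the least number of queries
to the box with which a quantum algorithm can name $U$, with error
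probability at most $\delta$ for every $U$.

Low \cite{Lo} showed that $Q(n,0)\ge n$. He also gave an exact
algorithm with $4n+1$ queries, $2n$ of which are made to $U^{-1}$.
Skaras and Ginsparg \cite{SG} removed the inverse and obtained
$Q(n,0)\le4n+3$. Recently Chang, Caro, Larocca and West \cite{CCLW}
proved that
\[
Q(n,\delta)\le 2n+\lceil\log_2(1/\delta)\rceil+4
\]
and that the dependence on $n$ in this bound is optimal. They learn
the Choi state of $U$, which is a stabilizer state; the optimal
measurement for stabilizer states is analyzed by Hayashi and Lu
\cite{HL}. Distinct Choi states need not be orthogonal, so this method
cannot be made exact. These results leave open the dependence on
$\delta$, and for $\delta=0$ they leave a factor of two between the
upper and the lower bound.

We settle both questions. We prove that, uniformly in $n$ and $\delta$,
\begin{equation}\label{main}
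Q(n,\delta)=2n+\min\Bigl\{2\sqrt n,\
\bigl(6\log_2(1/\delta)\bigr)^{1/3}\Bigr\}+O(1).
\end{equation}
The error term lies between $-8$ and $4$. If $\kappa$ is the largest
integer such that $\kappa(\kappa+1)\le n$, then more precisely
\[
2n+2\kappa\le Q(n,0)\le 2n+2\kappa+3.
\]
The upper bounds are attained by making all queries in parallel. The
lower bounds hold for adaptive algorithms, even if some prescribed
queries are made to the inverse, the transpose or the complex conjugate
of $U$. Only queries are counted: we do not show that our algorithm has
circuits of polynomial size, as the algorithm of \cite{CCLW} does.

In Section \ref{S2} we reduce the problem to the group $G_n$. Let
$d(g)$ be the dimension of the space of vectors fixed by $g\in G_n$.
The least error with $2m+1$ queries is the Plancherel measure of the
set of irreducible representations which are missing from the
character $(\pm2^m)^{d(g)}$, where the sign depends on $m$ modulo $4$.

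In Section \ref{S3} we single out the primitive representations of
$G_n$ and attach to each of them two first occurrence indices, one for
each sign. Their sum is $2n+1$. In Section \ref{S4} we read off their
difference from a quadratic relation in a Hecke algebra. In odd
characteristic the corresponding statements belong to the theory of the
theta correspondence. They are due to Adams and Moy \cite{AM} for
cuspidal unipotent representations, and Ma, Qiu and Zou \cite{MQZ}
relate first occurrence to Hecke algebras in general. We give direct
proofs over $\bbF_2$, using the doubling method in the manner of Kudla
and Rallis \cite{KR}.

In Section \ref{S5} we combine these results with Lusztig's
classification. The last representations to occur are those built from
a large cuspidal unipotent representation. The group $G_r$ has a
cuspidal unipotent representation only when $r=k(k+1)$, and this
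accounts for the square root in \eqref{main}. In Section \ref{S6} we
show that the representations built from it have Plancherel measure
$2^{-(2k+1)^3/6+O(k+1)}$, and this accounts for the cube root. The
bounds on $Q(n,\delta)$ are derived in Section \ref{S7}.

\section{Tensor powers of the Clifford group}\label{S2}

We first fix the model. An \emph{algorithm of type $(a,b)$} works in a
finite dimensional Hilbert space $V\otimes W$. It starts from a fixed
unit vector and applies fixed unitary operators, interleaved with $a+b$
queries which act on the factor $V$. Of these, $a$ apply $U$ or
$U^{\mathrm T}$, and $b$ apply $\overline U$ or $U^{-1}$. The kind of
each query is fixed in advance. The algorithm ends with a measurement,
given by positive semidefinite operators $(M_U)_{U\in\calC_n}$ with sum
$1$. Intermediate measurements, and operations which depend on their
outcomes, can be brought to this form by enlarging $W$. We can also
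increase $a$ or $b$ without changing the output, by making queries on
an idle register. We call this \emph{padding}.

The algorithm is called \emph{forward} if every query applies $U$. The
number $Q(n,\delta)$ is defined using forward algorithms. Put
$V^{a,b}=V^{\otimes a}\otimes\overline V^{\otimes b}$, and let
$A_{a,b}\subseteq\End(V^{a,b})$ be the span of the operators
$U^{\otimes a}\otimes\overline U^{\otimes b}$ for Clifford unitaries
$U$.

Let $\Gamma$ be the group generated by the controlled-NOT gates and the
one-qubit gates
\[
\begin{pmatrix}1&0\\0&i\end{pmatrix}
\quad\text{and}\quad
\frac{1+i}{2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
It contains $\calP$ and maps onto $\calC_n$. Its elements have entries
in $\bbQ(i)$ and their determinants are roots of unity. Hence its
scalars are the fourth roots of unity, $\Gamma$ is finite, and
$\Gamma/\calP=G_n$.

The following lemma is known for any finite group of unitary operators
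(see \cite{CDPS} and \cite{CP}). We include the proof.

\begin{lemma}\label{Lquery}
The success probability of an algorithm of type $(a,b)$, averaged over
$U\in\calC_n$, is at most $\dim A_{a,b}/|\calC_n|$. There is a forward
algorithm with $t$ parallel queries whose success probability is
$\dim A_{t,0}/|\calC_n|$ for every $U$.
\end{lemma}

\begin{proof}
The final vector $\xi_U$ is a linear function of
$U^{\otimes a}\otimes\overline U^{\otimes b}$. So the orthogonal
projection $\Pi$ onto the span of these vectors has rank at most
$\dim A_{a,b}$, and
\[
\sum_{U\in\calC_n}\xi_U^*M_U\xi_U
\le\sum_{U\in\calC_n}\tr(M_U\Pi)=\tr\Pi\le\dim A_{a,b}.
\]

For the second statement, choose one copy $V_\lambda\subseteq
V^{\otimes t}$ of each irreducible constituent $\lambda$ of the
$\Gamma$-module $V^{\otimes t}$. Then
$D=\sum_\lambda(\dim\lambda)^2$ is the dimension of $A_{t,0}$. The space
$Y=\bigoplus_\lambda\End(V_\lambda)$, with the Hilbert--Schmidt norm,
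is a subspace of $V^{\otimes t}\otimes(V^{\otimes t})^*$. Consider the
unit vectors
\[
\xi_U=\sum_\lambda(\dim\lambda/D)^{1/2}\lambda(U)\in Y .
\]
Applying $U^{\otimes t}\otimes1$ to $\xi_1$ gives $\xi_U$. By Schur's
orthogonality relations the average of $\xi_U\xi_U^*$ is $1/D$ times the
identity of $Y$. Thus the operators $M_U=(D/|\calC_n|)\xi_U\xi_U^*$
form a measurement on $Y$, and it succeeds with probability
$D/|\calC_n|$.
\end{proof}

For an odd integer $t$ put $\epsilon(t)=(-1)^{(t^2-1)/8}$. Note that
$\epsilon(t+2)=-\epsilon(t-2)$. The trace identity in the next proof is
in \cite[Section 3.4]{ZKGG}. For the general theory of these tensor
powers see \cite{GNW} and \cite{MG}.

\begin{prop}\label{Ptensor}
Suppose that $a+b=2m+1$. Let $V'=V$ if $a-b\equiv1\pmod4$, and let
$V'=\overline V$ otherwise. Then $V^{a,b}\cong V'\otimes\rho$ as
$\Gamma$-modules, where $\rho$ is a representation of $G_n$ with
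character
\[
g\mapsto\bigl(\epsilon(a-b)2^m\bigr)^{d(g)}.
\]
\end{prop}

\begin{proof}
The center of $\calP$ acts on $V^{a,b}$ and on $V'$ by the same
faithful character, and $V'$ is the only irreducible representation of
$\calP$ with this central character. This gives the decomposition, with
$\rho=\Hom_{\calP}(V',V^{a,b})$.

Let $g\in G_n$. Since $\calP$ spans $\End(V)$, there is $U\in\Gamma$
above $g$ such that $\chi=\tr U$ is not zero. Now $|\chi|^2$ is the trace
of conjugation by $U$ on $\End(V)$. In the basis of Pauli operators this
trace is the sum of a character of the group $\ker(g-1)$. Therefore
$|\chi|^2=2^{d(g)}$. As $\chi\in\bbZ[i]$, it is a unit times
$(1+i)^{d(g)}$, and so $\chi^4=(-4)^{d(g)}$. The trace of $\rho(g)$ is
\[
|\chi|^{2b}\chi^{a-b-1}\quad\text{or}\quad|\chi|^{2b-2}\chi^{a-b+1}
\]
according as $V'$ is $V$ or $\overline V$. In both cases the exponent of
$\chi$ is divisible by $4$, and the formula follows.
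\end{proof}

Let $X=\{1\}\cup\{\pm2^m:m\ge1\}$. Taking $a-b=1$ or $3$ we see that,
for every $x\in X$, the function $x^{d(g)}$ is the character of a
representation $\rho_{n,x}$ of $G_n$. We let $G_0$ be the trivial group
and $\rho_{0,x}$ its trivial representation. Write
$\Pl(\pi)=(\dim\pi)^2/|G_n|$ for the Plancherel measure, and put
\[
\Delta_n(x)=\Pl\{\pi\text{ irreducible}:\pi\text{ does not occur in }
\rho_{n,x}\}.
\]

\begin{cor}\label{Cerror}
\begin{enumerate}[(i)]
\item There is a forward algorithm with $2m+1$ parallel queries whose
error probability is $\Delta_n(\epsilon(2m+1)2^m)$ for every $U$.
\item An algorithm of type $(a,b)$ with $a+b=2m+1$ has average error
probability at least $\Delta_n(\epsilon(a-b)2^m)$.
\item An algorithm with at most $2m-1$ queries has average error
probability at least $\max\{\Delta_n(2^m),\Delta_n(-2^m)\}$.
\end{enumerate}
\end{cor}

\begin{proof}
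In the notation of Proposition \ref{Ptensor}, the image of $\calP$ spans
$\End(V')\otimes1$. Hence $A_{a,b}=\End(V')\otimes\rho(\bbC[G_n])$. Since
$|\calC_n|=4^n|G_n|$, we get
$\dim A_{a,b}/|\calC_n|=1-\Delta_n(\epsilon(a-b)2^m)$. Now (i) and (ii)
follow from Lemma \ref{Lquery}. For (iii), pad the algorithm to a type
$(a,b)$ with $a+b=2m-1$, and apply (ii) to the types $(a+2,b)$ and
$(a,b+2)$. They have opposite signs.
\end{proof}

\section{First occurrence}\label{S3}

Let $\pair{\,}{\,}$ be the symplectic form on $E_n$. For $y\in E_n$ put
$\tau_y(z)=z+\pair zy y$. Thus $\tau_0=1$, and the $\tau_y$ with $y\ne0$
are exactly the elements $g$ of $G_n$ with $d(g)=2n-1$.

The stabilizer $P_v$ of a non-zero vector $v$ is a parabolic subgroup of
$G_n$. It maps onto $\Sp(v^\perp/v)\cong G_{n-1}$, and the kernel $N_v$
consists of the maps
\begin{equation}\label{eichler}
u_{y,\eta}(z)=z+\pair zy v+\pair zv y+\eta\pair zv v,
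\qquad y\in v^\perp,\ \eta\in\bbF_2 .
\end{equation}
If $\pair vw=1$, every element of $N_v$ is obtained exactly once by
taking $y\in\{v,w\}^\perp$. For a representation $\pi_1$ of $G_{n-1}$ we
write $1\rtimes\pi_1=\Ind_{P_v}^{G_n}\pi_1$.

\subsection*{Definition}
An irreducible representation of $G_n$ is \emph{primitive} if it has no
non-zero $N_v$-fixed vector or, equivalently, if it is not a constituent
of any $1\rtimes\pi_1$. The trivial representation of $G_0$ is
primitive.

\smallskip

For an irreducible representation $\pi$ of $G_n$, the operator
$\sum_g x^{d(g)}\pi(g)$ is a scalar $F_\pi(x)$. This is a monic
polynomial in $x$ of degree $2n$. Since $d(g)=d(g^{-1})$, the
representation $\pi$ occurs in $\rho_{n,x}$ if and only if
$F_\pi(x)\ne0$.

We shall compute $F_\pi$ using the set $\calL$ of Lagrangian subspaces
of a symplectic space of dimension $2N$ over $\bbF_2$. Two Lagrangians
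are adjacent if their intersection has dimension $N-1$. We recall from
\cite[Theorem 9.4.3]{BCN} that this graph is distance regular, that the
distance from $L$ to $L'$ is $i=N-\dim(L\cap L')$, and that the numbers
of neighbors of $L$ at distance $i-1$, $i$ and $i+1$ from $L'$ are
\[
2^i-1,\qquad 2^i-1\qquad\text{and}\qquad 2^{N+1}-2^{i+1}.
\]
If $A$ is the adjacency matrix, the eigenvalues of $A+1$ are
$2^{N+1-j}-2^j$ for $0\le j\le N$. Let $K_x$ be the matrix with entries
$x^{\dim(L\cap L')}$. The next lemma is a form of the generating
function for $q$-Krawtchouk polynomials (see \cite{St}).

\begin{lemma}\label{Lpolar}
On the eigenspace of $A+1$ with eigenvalue $2^{N+1-j}-2^j$, the matrix
$K_x$ acts by the scalar
\[
\prod_{i=0}^{j-1}(x-2^i)\prod_{i=1}^{N-j}(x+2^i).
\]
\end{lemma}

\begin{proof}
By distance regularity $K_x$ is a polynomial in $A$. So it acts by a
scalar $\Phi(x)$, which is a monic polynomial of degree $N$. The entry of
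$x(A+1)K_x$ at a pair of Lagrangians at distance $i$ is
\[
x^{N-i}\bigl(2^i(x^2+x-2)-x^2+2^{N+1}\bigr).
\]
Since $2^ix^{N-i}=2^N(x/2)^{N-i}$, we obtain
\[
(x-2^j)(x+2^{N+1-j})\Phi(x)=2^N(x-1)(x+2)\Phi(x/2).
\]
Comparing leading terms, a non-zero polynomial solution of this equation
must have degree $N$. Hence there is only one monic solution. The
product in the statement is a solution.
\end{proof}

\begin{prop}\label{Pconservation}
Let $\pi$ be a primitive representation of $G_n$. There are integers
$m^+\ge0$ and $m^-\ge1$ such that $m^++m^-=2n+1$ and
\[
F_\pi(x)=\prod_{i=0}^{m^+-1}(x-2^i)\prod_{i=1}^{m^--1}(x+2^i).
\]
Thus, for $m\ge1$, the representation $\pi$ occurs in $\rho_{n,\pm2^m}$
if and only if $m\ge m^\pm$. Moreover
\begin{equation}\label{transvections}
\sum_{y\in E_n}\pi(\tau_y)=2^{m^-}-2^{m^+}.
\end{equation}
\end{prop}

\begin{proof}
If $n=0$ take $m^+=0$ and $m^-=1$. Let $n\ge1$, and let $\calL$ be the
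set of Lagrangians in $E_n\oplus E_n$, so that $N=2n$. The group
$G_n\times G_n$ acts on $\calL$. We identify $g\in G_n$ with the
Lagrangian $L_g=\{(gz,z):z\in E_n\}$. Note that
$\dim(L_g\cap L_h)=d(g^{-1}h)$.

A Lagrangian $L$ which is not of this form contains a non-zero vector
$(v,0)$. Then $L\subseteq v^\perp\oplus E_n$, so $L$ is fixed by
$N_v\times1$. Since the dual $\pi^\vee$ is primitive, it does not occur
in the space of functions on the $G_n\times1$-orbit of $L$. It follows
that the $\pi^\vee$-isotypic component of $\bbC[\calL]$ for
$G_n\times1$ is the space $Z$ of matrix coefficients of $\pi$, extended
by zero from $G_n$ to $\calL$.

The space $Z$ is irreducible under $G_n\times G_n$, and $A$ commutes
with this group. Hence $Z$ lies in one eigenspace of $A+1$, with
eigenvalue $2^{2n+1-j}-2^j$ say. On the other hand, for $f\in Z$,
\[
(K_xf)(g)=\sum_{h\in G_n}x^{d(h)}f(gh)=F_\pi(x)f(g).
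\]
Lemma \ref{Lpolar} now gives the formula for $F_\pi$, with $m^+=j$ and
$m^-=2n+1-j$. The coefficient of $x^{2n-1}$ in this formula is
$\sum_{y\ne0}\pi(\tau_y)=2^{m^-}-2^{m^+}-1$, which is
\eqref{transvections}.
\end{proof}

The next proposition takes care of the representations which are not
primitive.

\begin{prop}\label{Ppersist}
Let $n\ge1$ and $x\in X$. Then $\rho_{n,2x}$ contains
$1\rtimes\rho_{n-1,x}$.
\end{prop}

\begin{proof}
We have $\rho_{n,2x}\cong\rho_{n,x}\otimes\bbC[E_n]$, and $\bbC[E_n]$
contains $\Ind_{P_v}^{G_n}1$. So $\rho_{n,2x}$ contains the
representation induced from the restriction of $\rho_{n,x}$ to $P_v$. It
is therefore enough to show that the $G_{n-1}$-module of $N_v$-fixed
vectors in $\rho_{n,x}$ contains $\rho_{n-1,x}$.

Choose $w$ with $\pair vw=1$ and identify $E_{n-1}$ with
$\{v,w\}^\perp$. Let $g\in G_{n-1}$, let $B\subseteq E_{n-1}$ be its
fixed space, and put $d=\dim B$. In $E_{n-1}$ we have
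$B^\perp=(g-1)E_{n-1}$. The trace of $g$ on the $N_v$-fixed vectors is
the average of $x^{d(h)}$ over the elements $h=u_{y,\eta}\,g$ with
$y\in E_{n-1}$ and $\eta\in\bbF_2$. A vector $\alpha w+z+\gamma v$ with
$z\in E_{n-1}$ is fixed by $h$ if and only if
\[
(g-1)z=\alpha y\quad\text{and}\quad\pair{gz}{y}=\alpha\eta .
\]
If $y\notin B^\perp$, then $\alpha=0$ and $z$ lies in a hyperplane of
$B$, so $d(h)=d$. Suppose that $y\in B^\perp$, which happens for a
proportion $2^{-d}$ of all $y$. The solutions with $\alpha=0$ form a
space of dimension $d+1$. The solutions of $(g-1)z=y$ form a coset of
$B$, on which $\pair{gz}{y}$ is constant. Hence $d(h)=d+2$ for one value
of $\eta$, and $d(h)=d+1$ for the other. The average is therefore
\[
x^d+\frac{(x-1)(x+2)}{2}\Bigl(\frac x2\Bigr)^{d}.
\]
The second term vanishes if $x=1$ or $x=-2$. For any other $x\in X$ we
have $x/2\in X$, and the second term is a positive integer multiple of
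the character of $\rho_{n-1,x/2}$.
\end{proof}

\section{A Hecke operator}\label{S4}

Let $\pi$ be a primitive representation of $G_n$, and let $m^\pm$ be as
in Proposition \ref{Pconservation}. In this section we show that
$m^+-m^-$ governs the decomposition of the representation $1\rtimes\pi$
of $G_{n+1}$.

Consider pairs $(v,\iota)$ where $v$ is a non-zero vector of $E_{n+1}$
and $\iota:E_n\rightarrow v^\perp/v$ is an isometry. We realize
$1\rtimes\pi$ on the space of functions $f$ of such pairs, with values
in the space of $\pi$, which satisfy
\[
f(v,\iota g)=\pi(g)^{-1}f(v,\iota)\quad\text{for all }g\in G_n .
\]
If $\pair vw=1$, then $v^\perp/v$ and $w^\perp/w$ are both identified
with $\{v,w\}^\perp$. This gives an isometry
\[
\phi_{w,v}:v^\perp/v\rightarrow w^\perp/w,\qquad z\mapsto z+\pair zw v,
\]
whose inverse is $\phi_{v,w}$. We define an operator $T$, commuting with
$G_{n+1}$, by
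\[
(Tf)(v,\iota)=\sum_{w:\,\pair vw=1}f(w,\phi_{w,v}\iota).
\]

\begin{prop}\label{Phecke}
We have $(T-2^{m^-})(T+2^{m^+})=0$.
\end{prop}

\begin{proof}
Fix $f$ and $(v,\iota)$. Then $(T^2f)(v,\iota)=\sum_{v'\ne0}S(v')$,
where
\[
S(v')=\sum_{w:\,\pair vw=\pair{v'}w=1}f(v',\phi_{v',w}\phi_{w,v}\iota).
\]
There are three cases. First, $S(v)=2^{2n+1}f(v,\iota)$.

Next suppose that $v'\ne v$ and $\pair v{v'}=0$. Let $u\in N_{v'}$ be an
element which fixes $v$, and let $\bar u$ be the map that it induces on
$v^\perp/v$. Then $u$ permutes the vectors $w$ in the sum. Since $u$
acts trivially on $v'^\perp/v'$, we have
\[
\phi_{v',uw}\,\phi_{uw,v}\,\bar u=\phi_{v',w}\,\phi_{w,v}.
\]
Hence $S(v')$ is fixed by $\pi(\iota^{-1}\bar u\iota)$. We may take for
$u$ any map \eqref{eichler}, with $v'$ in place of $v$ and with
$y\in\{v,v'\}^\perp$. Then $\iota^{-1}\bar u\iota$ runs through the
whole subgroup $N_{\iota^{-1}(v')}$ of $G_n$. As $\pi$ is primitive,
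$S(v')=0$.

Finally suppose that $\pair v{v'}=1$. Then $w=v+v'+y$, where $y$ runs
through $\{v,v'\}^\perp$. For $z\in\{v,v'\}^\perp$,
\[
\phi_{v',w}\phi_{w,v}(z)=z+\pair zy v+\pair zy w\equiv z+\pair zy y
\pmod{v'} .
\]
Thus $\phi_{v',w}\phi_{w,v}\iota=\phi_{v',v}\,\iota\,\tau_{\iota^{-1}(y)}$.
Each $\tau_y$ is its own inverse, so \eqref{transvections} gives
\[
S(v')=(2^{m^-}-2^{m^+})f(v',\phi_{v',v}\iota).
\]
Altogether $T^2=(2^{m^-}-2^{m^+})T+2^{2n+1}$. This is the assertion,
because $m^++m^-=2n+1$.
\end{proof}

Dimensions can be read off from such a relation by taking the trace.
This device is standard. It is used in \cite[Section 5]{LS} for the
double cover of $\mathrm{SL}_2(\bbZ_2)$, where the relation is the same
as ours for $n=0$.

\begin{cor}\label{Cratio}
The representation $1\rtimes\pi$ is the direct sum of two non-zero
subrepresentations whose dimensions have ratio $2^{m^+-m^-}$.
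\end{cor}

\begin{proof}
Let $D_1$ and $D_2$ be the dimensions of the eigenspaces of $T$ for
$2^{m^-}$ and $-2^{m^+}$. The sum which defines $T$ has no term with
$w=v$, so $\tr T=0$. Hence $2^{m^-}D_1=2^{m^+}D_2$.
\end{proof}

\section{Lusztig's classification}\label{S5}

We state the facts that we need about the irreducible representations of
$G_n$. They are due to Lusztig \cite{Lu}. See \cite[Sections 13.7 and
13.8]{Ca} for (L1) and (L2), and \cite[Sections 2.6 and 4.7]{GM} for
(L3) and (L4). The last two are the Jordan decomposition of characters
and its compatibility with Harish-Chandra induction. They take a simple
form here because in characteristic $2$ the symplectic group has trivial
center, and the finite dual group of $G_n$ is isomorphic to $G_n$.

Let $|H|'$ denote the odd part of the order of a finite group $H$. For a
representation $\psi$ of $H$ put $\nu(\psi)=\dim\psi/|H|'$.

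\begin{enumerate}
\item[(L1)] The group $G_r$ has a cuspidal unipotent representation if
and only if $r=k(k+1)$ for some $k\ge0$. It then has exactly one,
$\psi_k$, and
\[
\nu(\psi_k)=\frac{2^{k(k+1)(4k-1)/6}}
{2^k\prod_{i=1}^{2k}(2^i+1)^{2k+1-i}} .
\]
\item[(L2)] The unipotent representations of the groups $G_r$ are the
constituents of the representations $1\rtimes\cdots\rtimes1\rtimes\psi_k$.
The integer $k$ is determined by the constituent, and we call it its
\emph{index}. The representation $1\rtimes\psi_k$ is the sum of two
irreducible representations whose dimensions have ratio $2^{2k+1}$.
\end{enumerate}

Let $\Sigma_r$ be a set of representatives for the conjugacy classes of
elements of $G_r$ which have odd order and fix no non-zero vector. (The
set $\Sigma_0$ has one element.) The centralizer $H_s$ of $s\in\Sigma_r$
in $G_r$ is a product of general linear and unitary groups.

\begin{enumerate}
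\item[(L3)] The irreducible representations of $G_n$ are parametrized as
$\pi(s,\sigma,\psi)$. Here $s\in\Sigma_r$ for some $0\le r\le n$, while
$\sigma$ and $\psi$ are unipotent representations of $H_s$ and
$G_{n-r}$. We have $\nu(\pi(s,\sigma,\psi))=\nu(\sigma)\nu(\psi)$.
\item[(L4)] If $1\rtimes\psi=\bigoplus_i\psi^{(i)}$ is a decomposition
into irreducible representations, then
$1\rtimes\pi(s,\sigma,\psi)=\bigoplus_i\pi(s,\sigma,\psi^{(i)})$.
\end{enumerate}

\subsection*{Definition}
The \emph{index} of $\pi(s,\sigma,\psi)$ is the index of $\psi$.

\smallskip

The index $k$ of a representation of $G_n$ satisfies $k(k+1)\le n$. By
(L2) and (L4), the constituents of $1\rtimes\pi$ have the same index as
$\pi$, and $\pi(s,\sigma,\psi)$ is primitive if and only if $\psi$ is one
of the $\psi_k$.

\begin{thm}\label{Toccur}
Let $\pi$ be an irreducible representation of $G_n$ of index $k$.
\begin{enumerate}[(i)]
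\item If $\pi$ is primitive, then $\{m^+,m^-\}=\{n-k,\,n+k+1\}$.
\item In any case, $\pi$ occurs in $\rho_{n,2^m}$ and in $\rho_{n,-2^m}$
for all $m\ge n+k+1$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\pi$ is primitive then, by (L2), (L3) and (L4), $1\rtimes\pi$ is the
sum of two irreducible representations whose dimensions have ratio
$2^{2k+1}$. Corollary \ref{Cratio} gives $|m^+-m^-|=2k+1$. Since
$m^++m^-=2n+1$, we obtain (i), and also (ii) for primitive $\pi$.

Otherwise $n\ge1$, and $\pi$ is a constituent of $1\rtimes\pi_1$ for an
irreducible $\pi_1$ of index $k$. By induction on $n$, the representation
$\pi_1$ occurs in $\rho_{n-1,\pm2^{m-1}}$ for both signs. Now apply
Proposition \ref{Ppersist}.
\end{proof}

For example, $G_2$ is the symmetric group $S_6$, the $15$ transvections
are the transpositions, and $\psi_1$ is the sign character. The sum
\eqref{transvections} is $-14$, so $m^+=4$ and $m^-=1$. All other
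irreducible representations of $G_2$ have index $0$. Therefore the least
error probability of a forward algorithm on two qubits is $1/720$ with
seven queries, and $0$ with nine.

\section{Plancherel measure}\label{S6}

For $k\ge0$ put
\[
\beta_k=\binom{2k+2}{3}=\frac{k(k+1)(4k+2)}3
\quad\text{and}\quad
\omega_k=2^{k(k+1)}\nu(\psi_k)^2 .
\]
We have $\sum_{i=1}^{2k}i(2k+1-i)=\beta_k$, so (L1) gives
\[
\omega_k=2^{-\beta_k-2k}\prod_{i=1}^{2k}(1+2^{-i})^{-2(2k+1-i)}.
\]
Since $\prod_{i\ge1}(1+2^{-i})<\frac32e^{1/2}<\frac52<2^{3/2}$, it
follows that
\begin{equation}\label{omega}
2^{-\beta_k-8k}\le\omega_k\le2^{-\beta_k}.
\end{equation}

Next, $|G_n|=2^{n^2}\prod_{i=1}^n(4^i-1)$. Hence (L3) can be written as
\begin{equation}\label{plancherel}
\Pl(\pi(s,\sigma,\psi))=z_n\,\nu(\sigma)^2\nu(\psi)^2,
\qquad z_n=2^n\prod_{i=1}^n(1-4^{-i}),
\end{equation}
and $\frac23\,2^n\le z_n\le2^n$. Let $h_r$ be the sum of $\nu(\sigma)^2$
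over all $s\in\Sigma_r$ and all unipotent representations $\sigma$ of
$H_s$.

\begin{lemma}\label{Lh}
For all $r\ge0$ we have $\frac19\le2^rh_r\le\frac32$.
\end{lemma}

\begin{proof}
By \eqref{plancherel}, $z_rh_r$ is the measure of a set of
representations of $G_r$. This gives the upper bound.

For the lower bound we keep only the Steinberg representation
$\mathrm{St}_s$ of each $H_s$. Its dimension is $|H_s|/|H_s|'$, and by a
theorem of Steinberg the square of this number counts the elements of
$2$-power order in $H_s$ (see \cite[Section 6.6]{Ca}). So
$\nu(\mathrm{St}_s)$ is the proportion of elements of $G_r$ whose odd
order part is conjugate to $s$. An element fixes a non-zero vector if
and only if its odd order part does. Therefore
$\sum_{s\in\Sigma_r}\nu(\mathrm{St}_s)$ is the proportion of $g\in G_r$
with $d(g)=0$. By a formula of Rudvalis and Shinoda (see \cite{FS}) this
proportion is
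\[
\sum_{i=0}^r(-1)^i\frac{2^{i(i+1)}}{|G_i|}=1-\frac23+\frac4{45}-\cdots .
\]
The terms decrease in absolute value, so the sum is at least $1/3$.

The group $G_r$ has $2^r$ classes of elements of odd order (see
\cite[Section 3.7]{Ca}), so $|\Sigma_r|\le2^r$. The Cauchy--Schwarz
inequality now gives $2^rh_r\ge1/9$.
\end{proof}

\begin{lemma}\label{Lunip}
Let $c_j$ be the sum of $\nu(\psi)^2$ over the unipotent representations
$\psi$ of $G_{k(k+1)+j}$ of index $k$. Then
$\sum_{j\ge0}2^jc_j\le16\,\nu(\psi_k)^2$.
\end{lemma}

\begin{proof}
Let $\chi_\lambda$ be the unipotent representation of $\GL_j(\bbF_2)$
attached to a partition $\lambda$ of $j$. Let $I_\lambda$ be the
representation parabolically induced from $\chi_\lambda\otimes\psi_k$ on
the Levi subgroup $\GL_j(\bbF_2)\times G_{k(k+1)}$. Then
$\nu(I_\lambda)=\nu(\chi_\lambda)\nu(\psi_k)$. By (L2) and induction in
stages, every $\psi$ in the sum is a constituent of some $I_\lambda$.
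Hence
\[
c_j\le\sum_{|\lambda|=j}\nu(I_\lambda)^2
=\nu(\psi_k)^2\sum_{|\lambda|=j}\nu(\chi_\lambda)^2 .
\]
With a suitable labeling of the $\chi_\lambda$, the hook formula for
their dimensions says that $\nu(\chi_\lambda)$ is the value of the Schur
function $\mathbf s_\lambda$ at $(\frac12,\frac14,\frac18,\dots)$ (see
\cite[I.3, Example 2, and IV.6]{Ma}). By the Cauchy identity
\cite[I.4]{Ma},
\[
\sum_\lambda2^{|\lambda|}\nu(\chi_\lambda)^2
=\prod_{i\ge0}\prod_{j\ge1}\frac1{1-2^{-i-j}}
=\prod_{l\ge1}(1-2^{-l})^{-l}.
\]
The last product is at most $16$, because $(1-y)^{-1}\le4^y$ for
$0\le y\le\frac12$ and $\sum_{l}l2^{-l}=2$.
\end{proof}

\begin{prop}\label{Pmass}
Suppose that $k(k+1)\le n$.
\begin{enumerate}[(i)]
\item The irreducible representations of $G_n$ of index $k$ have
Plancherel measure at most $24\,\omega_k$.
\item The primitive representations of $G_n$ of index $k$ have
Plancherel measure at least $\frac2{27}\,\omega_k$.
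\end{enumerate}
\end{prop}

\begin{proof}
Put $r=n-k(k+1)$. By \eqref{plancherel} and the two lemmas, the first
measure is
\[
z_n\sum_{j=0}^rh_{r-j}c_j\le\frac32\,2^{k(k+1)}\sum_{j\ge0}2^jc_j
\le24\,\omega_k .
\]
The second is $z_nh_r\nu(\psi_k)^2\ge\frac23\cdot\frac19\,\omega_k$.
\end{proof}

\section{Query complexity}\label{S7}

We return to the identification of an element of $\calC_n$, where
$n\ge1$. Recall that $\kappa$ is the largest integer with
$\kappa(\kappa+1)\le n$, and that $\beta_k=\binom{2k+2}3$. In parts (ii)
and (iii) below the algorithm may have any type $(a,b)$.

\begin{thm}\label{Tmain}
\begin{enumerate}[(i)]
\item For every $k\ge0$ there is a forward algorithm with $2n+2k+1$
parallel queries whose error probability is at most $2^{5-\beta_k}$ for
every $U$. If $k>\kappa$ it makes no error.
\item If $0\le k\le\kappa$, an algorithm with at most $2n+2k-1$ queries
has average error probability at least $2^{-\beta_k-8k-5}$.
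\item An algorithm with $t$ queries has average success probability at
most $2^{t+3-2n}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $m=n+k$. By Theorem \ref{Toccur}(ii), a representation which is
missing from $\rho_{n,2^m}$ or from $\rho_{n,-2^m}$ has index at least
$k$. If $k>\kappa$ there is no such representation. In general
$\beta_{l+1}-\beta_l\ge4$, so Proposition \ref{Pmass}(i) and
\eqref{omega} give
\[
\Delta_n(\pm2^m)\le24\sum_{l\ge k}2^{-\beta_l}\le2^{5-\beta_k}.
\]
Now use Corollary \ref{Cerror}(i).

(ii) Again put $m=n+k$. By Theorem \ref{Toccur}(i) and Proposition
\ref{Pconservation}, every primitive representation of index $k$ is
missing from $\rho_{n,2^m}$ or from $\rho_{n,-2^m}$. By Proposition
\ref{Pmass}(ii),
\[
\Delta_n(2^m)+\Delta_n(-2^m)\ge\tfrac2{27}\,\omega_k .
\]
By Corollary \ref{Cerror}(iii) the average error is at least
$\omega_k/27$, and we conclude by \eqref{omega}.

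(iii) We may assume that $t<2n-3$. Pad the algorithm so that it makes
$2m+1\le t+1$ queries. By Corollary \ref{Cerror}(ii) its average success
probability is at most $1-\Delta_n(x)$ for some $x=\pm2^m$ in $X$. The
matrix $(x^{d(g^{-1}h)})_{g,h\in G_n}$ acts on the matrix coefficients of
$\pi$ by $F_\pi(x)$, so its rank is $|G_n|(1-\Delta_n(x))$. It is a
submatrix of the matrix $K_x$ of Section \ref{S3}, with $N=2n$.

By Lemma \ref{Lpolar}, $K_x$ vanishes on the $j$-th eigenspace of $A+1$
unless $j\le m$ or $2n+1-j\le m$. In these two cases the eigenvalue of
$A+1$ has absolute value at least $2^{2n+1-m}-2^m\ge2^{2n-m}$. Since
$\tr\bigl((A+1)^2\bigr)=(2^{2n+1}-1)|\calL|$, the rank of $K_x$ is at
most $2^{2m+1-2n}|\calL|$. Finally $|\calL|=\prod_{i=1}^{2n}(2^i+1)$, so
\[
\frac{|\calL|}{|G_n|}
=\frac{\prod_{i=1}^{2n}(1+2^{-i})}{\prod_{i=1}^n(1-4^{-i})}
<\frac52\cdot\frac32<4 .
\]
Hence $1-\Delta_n(x)\le2^{2m+3-2n}\le2^{t+3-2n}$.
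\end{proof}

Taking $k=\kappa+1$ in (i) and $k=\kappa$ in (ii), we obtain the cost of
identification without error.

\begin{cor}\label{Cexact}
We have $2n+2\kappa\le Q(n,0)\le2n+2\kappa+3$. \qed
\end{cor}

Parts (i) and (ii) also show that the least error probability with
$2n+j$ queries is $2^{-j^3/6+O(j^2)}$ for $1\le j<2\kappa$. Inverting
this relation gives \eqref{main}.

\begin{thm}\label{Tformula}
Let $n\ge1$ and $0\le\delta\le1/2$. Put
\[
\mu=\min\Bigl\{2\sqrt n,\ \bigl(6\log_2(1/\delta)\bigr)^{1/3}\Bigr\},
\]
where $\mu=2\sqrt n$ if $\delta=0$. Then
\[
2n+\mu-8\le Q(n,\delta)\le2n+\mu+4 .
\]
The lower bound holds for algorithms of every type $(a,b)$, and for the
average error probability.
\end{thm}

\begin{proof}
Write $\delta=2^{-\ell^3/6}$ with $1<\ell\le\infty$, so that
$\mu=\min\{2\sqrt n,\ell\}$. For $y=2k$ we have $6\beta_k=y^3+3y^2+2y$.

By Corollary \ref{Cexact}, $Q(n,\delta)\le2n+2\sqrt n+3$. If $\ell$ is
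finite, take $k=\max\{2,\lceil\ell/2\rceil\}$. Then
$6(\beta_k-5)\ge y^3\ge\ell^3$, so Theorem \ref{Tmain}(i) gives
$Q(n,\delta)\le2n+2k+1\le2n+\ell+4$. This is the upper bound.

Now consider an algorithm with $t$ queries and average error at most
$\delta$. Theorem \ref{Tmain}(iii) gives $t\ge2n-4$, which suffices if
$\mu<4$. If $\mu\ge4$, take $k=\lfloor\mu/2\rfloor-2$. Then
$k+2\le\sqrt n$, so $0\le k\le\kappa$, and
\[
6(\beta_k+8k+5)=y^3+3y^2+26y+30<(y+4)^3\le\ell^3 .
\]
By Theorem \ref{Tmain}(ii), $t\ge2n+2k>2n+\mu-6$.
\end{proof}

\end{document}
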